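\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\,\mathrm{sech}}

\begin{document}

\title{Caustics and nonlinear stability in two--brane models with bulk tachyon matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study warped two--brane models with bulk tachyon matter under the full nonlinear Einstein--tachyon evolution. The perturbations are homogeneous and isotropic along the branes and arbitrary along the extra dimension. We prove that linear stability is not enough. If both tensions are smooth functions of the tachyon and one explicit integral over the background is nonzero, arbitrarily small perturbations reach infinite energy density in finite time, however stiff the branes are. We then prove that pinning the tachyon on the branes removes this instability. Under a non--resonance condition on the scalar masses, every small expanding perturbation exists for all time and decays, and the modulus returns to its vacuum value like $1/t$. An exact ghost--free solution with an arbitrarily large hierarchy meets the hypotheses of both theorems.
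\end{abstract}

\maketitle

\section{Introduction}

The two--brane model of Randall and Sundrum \cite{rs} explains the ratio of the weak and Planck scales by a warp factor, provided that something holds the branes at the right distance. Goldberger and Wise \cite{gw} showed that a bulk scalar can do this, and its back--reaction was included in \cite{dfgk}. Das, Kar and SenGupta \cite{dks} proposed that tachyon matter \cite{sen} should both produce the warping and fix the distance. They gave two exact solutions. Their evidence for stability was a minimum of the action integrated over the extra dimension, obtained after postulating that one parameter depends periodically on the modulus.

The strongest general test we know of is linear. Lesgourgues and Sorbo \cite{ls} found when all scalar masses are positive for a canonical field. Olechowski \cite{ol} extended this to general kinetic terms, which include tachyon matter. Later spectral work includes \cite{german,darold}. There are also positive energy theorems for walls, for supersymmetric two--brane systems and for non--canonical scalars \cite{pet}. Nonlinear two--brane evolution with a canonical scalar has been studied numerically \cite{branecode}, and nonlinear stability is known for certain unwarped compactifications without branes \cite{kk}. None of this decides the fate of a finite disturbance of the tachyon. Its equation is quasilinear and can produce caustics \cite{fks}, and a wave trapped between two branes cannot disperse.

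In this article we follow such disturbances for all time, in the symmetry class of \cite{branecode}. This class contains the radion and the whole scalar Kaluza--Klein tower. We consider two models with the same vacuum. In Model 1 the tensions are smooth functions of the tachyon, as in \cite{dks}. We show that perturbations of size $\epsilon$ can become singular in a time $O(1/\epsilon)$, even when the vacuum passes the linear test (Theorem 1). In Model 2 the tachyon is pinned on the branes, and we prove asymptotic stability (Theorem 2).

The steepening in Model 1 is of the kind found for variational wave equations in \cite{hs}. The resonance we exclude in Model 2 is familiar from cavities with a vibrating wall \cite{lp}. The late expansion law is that of an oscillating massive field in four dimensions \cite{rendall}.

Section II sets up the models. Section III gives an exact solution with a large hierarchy. Section IV proves the two theorems and compares the models, and Section V states what remains open.

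\section{The models}

With $8\pi G_5=1$ and signature $(-++++)$, the action on $S^1/Z_2$ is
\begin{equation}
S=\int d^5x\sqrt{-g}\left[\tfrac12R-U-V(T)\sqrt{1+(\partial T)^2}\right]-\sum_{i=1,2}\int d^4x\sqrt{-\tilde g_i}\,\tau_i .
\end{equation}
Here $U$ is a constant and $V>0$ is smooth. We write $v=V_T/V$.

A \emph{vacuum} is a solution $ds^2=e^{-2f}\eta_{\mu\nu}dx^\mu dx^\nu+d\sigma^2$, $T=\bar T(\sigma)$ on $0\le\sigma\le\sigma_0$, with $f(0)=0$. A prime denotes $d/d\sigma$. With $\bar W=f'$ and $\tan\bar\theta=\bar T'$, its equations are
\begin{equation}
6\bar W^2=-U-V\cos\bar\theta,\qquad 3\bar W_T=V\sin\bar\theta,\qquad \bar\theta'=4\bar W\tan\bar\theta+v. \label{vac}
\end{equation}
We assume $\bar W>0$ and $\bar T'>0$, so that vacuum quantities are also functions of $T\in[T_1,T_2]$.

The first equation shows why we keep $U$. If $U=0$, warping forces $V<0$, which gives the kinetic term the ghost sign. This is the case for both solutions of \cite{dks}.

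Put $\omega_1=\tau_1/6$ and $\omega_2=-\tau_2/6$, and let $\mathbf n$ be the unit normal pointing towards increasing $\sigma$. The Israel condition says that brane $i$ has extrinsic curvature $-\omega_i\tilde g_i$. The models differ in the condition on $T$.

\medskip\noindent{\bf Model 1.} The $\tau_i$ are smooth functions of $T$, and on brane $i$
\begin{equation}
\frac{\mathbf nT}{\sqrt{1+(\partial T)^2}}=s,\qquad s=\frac{3\omega_{i,T}}{V}.
\end{equation}
The vacuum requires $\omega_i=\bar W$ and $\omega_{i,T}=\bar W_T$ at $T_i$. The stiffnesses $\tau_{i,TT}$ are free, and the vacuum is linearly stable when they are large \cite{ol}. We assume only that $\omega_{1,TT}\ne\bar W_{TT}$ at $T_1$.

\medskip\noindent{\bf Model 2.} On brane $i$ we impose $T=T_i$, with $\omega_i=\bar W(T_i)$. This is the stiff limit used in \cite{gw}.

\medskip
Two integrals over the vacuum will matter:
\begin{equation}
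x(\sigma)=\int_0^\sigma e^f\sqrt{1+\bar T'^2}\,d\sigma,\qquad
\Theta(\sigma)=\frac12\int_0^\sigma \frac{e^{5f/2}}{\sqrt V}\left[\bar T''+4f'\bar T'(1+\bar T'^2)\right]d\sigma . \label{theta}
\end{equation}
We set $\ell=x(\sigma_0)$, the time a tachyon wave needs to cross the bulk, and $\Theta_0=\Theta(\sigma_0)$. Note that $\Theta_0>0$ whenever $e^{4f}\bar T'$ is nondecreasing.

\subsection{Equations along characteristics}

Consider $ds^2=g_{ab}dx^adx^b+r^2d\vec x^{\,2}$, where all fields depend on the two coordinates $x^a$. Near the vacuum there is an orthonormal frame with $e_0r=0$ and $e_1r=-Wr$, $W>0$. Write $\nabla_{e_a}e_0=c_ae_1$. Let $\rho,J,P$ be the $00$, $01$, $11$ components of the stress tensor. The Einstein equations are
\begin{equation}
3e_1W=\rho+6W^2,\qquad 3e_0W=-3Wc_1=J,\qquad c_0=W-\frac{P}{3W}. \label{ein}
\end{equation}
The remaining one follows from these and the tachyon equation by the Bianchi identity.

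Every gradient with $1+(\partial T)^2>0$ can be written as $e_1T=\tan\theta$, $e_0T=\sin\delta/\cos\theta$, with $|\theta|,|\delta|<\pi/2$. Put $\alpha=\theta+\delta$ and $\beta=\theta-\delta$. Then
\begin{equation}
\rho-U=\frac{2V}{\cos\alpha+\cos\beta},\quad J=(\rho-U)\sin\theta\sin\delta,\quad P+U=-(\rho-U)\cos\alpha\cos\beta. \label{rho}
\end{equation}
We call a solution \emph{regular} while $\cos\alpha+\cos\beta>0$.

The graph of $T$ is a timelike surface in the metric $g_{ab}dx^adx^b+dT^2$. In the frame $(e_0,e_1,\partial_T)$, its null directions and unit normal are
\[
L_+=(1,\cos\alpha,\sin\alpha),\quad L_-=(1,-\cos\beta,-\sin\beta),\quad (\sin\delta,-\sin\theta,\cos\theta)/\cos\delta .
\]
Choose coordinates $(\eta,x)$ with $\partial_\pm\equiv\partial_\eta\pm\partial_x=\lambda_\pm L_\pm$ and the branes at $x=0,\ell$. In the vacuum, $\alpha=\beta=\bar\theta$ and $\lambda_\pm=e^{-f}$.

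The tachyon action is the area of the graph weighted by $Vr^3$. Its mean curvature vector is therefore the normal part of $\nabla\ln(Vr^3)$. Since $L_+\cdot L_-=-2\cos^2\delta$, this reads
\[
\nabla_{L_+}(\lambda_-L_-)=-\lambda_-\mathcal M\,(\sin\delta,-\sin\theta,\cos\theta),\qquad \mathcal M=3W\sin\theta+v\cos\theta .
\]
By (\ref{ein}) and (\ref{rho}), $\nabla_{L_+}e_0=\Omega e_1$ with $\Omega=W+(U+V\cos\alpha)/3W$. The field equations thus become
\begin{equation}
\begin{gathered}
L_+\beta=-\Omega\sin\beta+\mathcal M\cos\delta,\qquad L_+\ln\lambda_-=\Omega\cos\beta-\mathcal M\sin\delta,\\
L_+T=\sin\alpha,\qquad L_+\ln r=-W\cos\alpha,\qquad 3L_+W=V+(U+6W^2)\cos\alpha,
\end{gathered}\label{char}
\end{equation}
together with their images under $L_+\to-L_-$, $\alpha\leftrightarrow\beta$, $\lambda_-\to\lambda_+$. The right sides are smooth for \emph{all} values of the angles.

Let brane $i$ have unit velocity $\mathbf t=\cosh\chi_i\,e_0-\sinh\chi_i\,e_1$, so that its Hubble rate is $W\sinh\chi_i$. With $a=e^{\chi_i}\tan(\beta/2)$ and $b=e^{-\chi_i}\tan(\alpha/2)$ one has
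\[
\mathbf tT=\frac{b-a}{1-ab},\qquad \mathbf nT=\frac{a+b}{1-ab},\qquad \sqrt{1+(\partial T)^2}=\frac{1+ab}{1-ab}.
\]
The condition on $T$ is therefore
\begin{equation}
b=\frac{s-a}{1-sa}\quad\mbox{(Model 1)},\qquad b=a\quad\mbox{(Model 2)}. \label{refl}
\end{equation}
Regularity means $|ab|<1$. In both models $|a|=1$ gives $|ab|=1$, so a regular solution starting near the vacuum has
\begin{equation}
|a|<1,\quad |b|<1\qquad\mbox{on the branes}. \label{allowed}
\end{equation}
Tangency of $\partial_\eta$ to the brane and the Israel condition give
\begin{equation}
\begin{gathered}
\frac{\lambda_+}{\lambda_-}=e^{-2\chi_i}\frac{\cos^2(\beta/2)}{\cos^2(\alpha/2)}\,\frac{1-a^2}{1-b^2},\qquad W\cosh\chi_i=\omega_i,\\
\mathbf t\chi_i=2W\cosh\chi_i-\frac{P_*\cosh\chi_i+J_*\sinh\chi_i}{3W}.
\end{gathered}\label{bc}
\end{equation}
Here the stresses in the brane frame are
\[
P_*=-U-V\frac{(1-a^2)(1-b^2)}{1-a^2b^2},\qquad J_*=V\frac{b^2-a^2}{1-a^2b^2}.
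\]
After (\ref{refl}) is inserted, all these expressions are smooth on the closed range $|a|\le1$. For Model 1, where $0<s<1$, this follows from
\[
1+ab=\frac{1-a^2}{1-sa},\qquad 1-ab=\frac{1-2sa+a^2}{1-sa},\qquad \frac{1-b^2}{1-a^2}=\frac{1-s^2}{(1-sa)^2}.
\]

We evolve $T,W,r$ with $\partial_\eta=\frac12(\partial_++\partial_-)$. The system is then semilinear with straight characteristics, and the boundary conditions give the outgoing variables in terms of the incoming ones. Smooth data obeying the corner compatibility conditions have a unique smooth solution. It continues while the unknowns stay in a compact set on which the nonlinearities are smooth \cite{liyu}.

The constraints are preserved. Indeed, (\ref{char}) gives $L_+(\lambda_-\sin\beta)=\lambda_-\mathcal M\cos\theta$ and $L_+(\lambda_-\cos\beta)=\lambda_-(\Omega-\mathcal M\sin\theta)$. With these, the two expressions for the mixed derivative of each of $T,W,\ln r$ agree. On the branes, $3\mathbf t(W\cosh\chi_i)=J_*=3\mathbf t\omega_i$.

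\subsection{Comoving coordinates and initial data}

Near the vacuum we can use $T$ as a coordinate, in the manner of Misner and Sharp \cite{ms}. Define $\psi,\chi$ by $\tan(\beta/2)=e^{-\psi-\chi}$ and $\tan(\alpha/2)=e^{-\psi+\chi}$. Take slices orthogonal to the level sets of $T$. Then
\[
ds^2=-n^2\cosh^2\psi\,dt^2+\sinh^2\psi\,dT^2+r^2d\vec x^{\,2}.
\]
With $D=n^{-1}\partial_t$ we have $L_+=\sin\alpha\,(D+\partial_T)$ and $L_-=\sin\beta\,(D-\partial_T)$. Put
\[
3A=V\cosh\psi+(U+6W^2)\sinh\psi,\qquad B=\partial A/\partial\psi .
\]
Equations (\ref{char}) become
\begin{align}
D\psi+\chi_T&=-\sinh\chi\,(A/W-W\sinh\psi),\label{e1}\\
D\chi+\psi_T&=\cosh\chi\,(B/W-4W\cosh\psi)-v\sinh\psi\cosh\psi,\label{e2}\\
W_T&=A\cosh\chi,\qquad DW=-B\sinh\chi,\label{e3}\\
n_T/n&=\sinh\psi\,(3W\cosh\chi+v\sinh\psi).\label{e4}
\end{align}
The equation for $DW$ need only hold at one value of $T$. The other equations, with $3(A\cosh\psi-B\sinh\psi)=V$, imply
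\begin{equation}
\mathcal C_T=(4W\sinh\psi\cosh\chi-n_T/n)\,\mathcal C,\qquad \mathcal C=DW+B\sinh\chi. \label{prop}
\end{equation}

The vacuum has $\chi=0$, $\cosh\bar\psi=1/\sin\bar\theta$ and $\bar n=e^{-f}\sin\bar\theta$. We measure a perturbation by
\[
u=(\varphi,\chi),\qquad\varphi=\psi-\bar\psi(T).
\]
Since $|\nabla T|=1/\sinh\psi$, the norm $\|u\|_\infty$ controls the tachyon gradient and the local expansion rate.

At $W=\bar W$ one has $A=\bar W_T\cosh\varphi$ and $B=\bar W_T\sinh\varphi$. Hence $\zeta=W-\bar W(T)$ obeys the exact constraint
\begin{equation}
\zeta_T=\bar W_T(\cosh\chi\cosh\varphi-1)+2(W+\bar W)\sinh\psi\cosh\chi\;\zeta. \label{zeta}
\end{equation}
Smooth data on $t=0$ are \emph{admissible} if they satisfy (\ref{zeta}), the boundary conditions and the corner conditions. They are \emph{expanding} if $\chi_1>0$.

Any small $u_0\ne0$ supported in the interior can be completed to admissible expanding data. First construct a stationary solution near brane 1. Set $D=0$ in (\ref{e1}) and (\ref{e2}), and integrate in $T$ from the brane, imposing there $\chi=\chi_1$, the junction conditions and $B=0$. By (\ref{prop}) this solves all the equations. In Model 2 the condition $B=0$ fixes $\psi$ on the brane. In Model 1 it reads
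\[
6\omega_1^2\sech^2\chi_1+U+\sqrt{V^2-9\omega_{1,T}^2}=0 .
\]
Since $\omega_{1,TT}\neq\bar W_{TT}$, this fixes the brane value $T=T_1+O(\chi_1^2)$. In both models the stationary solution has $u=O(\chi_1)$, and $\zeta=-\frac12\bar W\chi_1^2+O(\chi_1^4)$ on the brane.

Now cut this solution off in a fixed thin collar, add $u_0$, and solve (\ref{zeta}). Then $\zeta(T_2)>0$ when $\chi_1=0$, while $\zeta(T_2)\le C\|u_0\|_{L^2}^2-\chi_1^2/C$. So $\zeta(T_2)=0$ for some
\begin{equation}
0<\chi_1\le C\|u_0\|_{L^2}. \label{data}
\end{equation}
These data agree with exact solutions near both branes and are therefore admissible.

\section{The resolution of hierarchy in these models}

Let $\xi=kT/2$. Direct substitution shows that
\begin{equation}
U=-6k^2,\quad V=\tfrac32\sqrt{17}\,k^2\sech^2\xi,\quad \bar T'=\tfrac14,\quad \bar W=k\tanh\xi,\quad f=8\ln\frac{\cosh\xi}{\cosh1} \label{exact}
\end{equation}
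solves (\ref{vac}) on $1\le\xi\le\xi_2$, for any $\xi_2>1$. Warp factors of this shape are known from thick walls \cite{gremm}. Masses on brane 2 are scaled by $(\cosh1/\cosh\xi_2)^8$, and the value $e^{-40}$ used in \cite{dks} corresponds to $\xi_2\approx6.13$. The Planck mass $M_P^2=2\int e^{-2f}d\sigma$ is then of order $1/k$. The tensions are tuned to the values given in Section II. Since $\bar T''=0$, we have $\Theta_0>0$.

For Model 2 we need the scalar masses $m_0<m_1<\cdots$. For any vacuum they are given by
\begin{equation}
-(\varrho K_x)_x+2e^f\cos\bar\theta\,K=m^2\varrho K,\qquad \varrho=e^{2f}/\bar W_x,\qquad K_x(0)=K_x(\ell)=0. \label{sl}
\end{equation}
This is the stiff limit of the problem in \cite{ol}, and we recover it in Section IV. We claim that for (\ref{exact}), with any $\xi_2$,
\begin{equation}
j\pi<m_j\ell<(j+1)\pi\qquad(j=0,1,2,\dots). \label{gap}
\end{equation}

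Here $\xi_x\propto\cosh^{-8}\xi$ and $\varrho\propto\cosh^{26}\xi$. With $\Gamma=\frac12(\ln\varrho)_x=13\,\xi_x\tanh\xi$ we find
\[
\Gamma^2-\Gamma_x=13\,\xi_x^2(22\tanh^2\xi-1)>0,\qquad
Q\equiv\Gamma^2+\Gamma_x+\frac{2e^f\cos\bar\theta}{\varrho}=\xi_x^2(29+36\tanh^2\xi).
\]
Also $x\,\xi_x=\cosh^{-8}\xi\int_1^\xi\cosh^8\xi\,d\xi\le1/(8\tanh1)<1/6$. Hence $x^2Q<65/36<2$.

For the lower bound, drop the positive term $2e^f\cos\bar\theta$, which strictly lowers each eigenvalue. The lowest becomes zero. For the others, $\sqrt\varrho\,K_x$ is a Dirichlet eigenfunction of $-\partial_x^2+\Gamma^2-\Gamma_x$, so the $j$th is at least $(j\pi/\ell)^2$.

For the upper bound, put $\Psi=\sqrt\varrho\,K$. If $\Psi(0)=0$, the quadratic form of (\ref{sl}) is
\[
\int(\Psi_x^2+Q\Psi^2)\,dx-\Gamma(\ell)\Psi(\ell)^2\le\int(\Psi_x^2+2\Psi^2/x^2)\,dx .
\]
The function $S(\kappa)=\sin\kappa/\kappa-\cos\kappa$ has positive derivative near $0$, and derivative $(-1)^i/(i\pi)$ at $i\pi$. So it has a critical point $\kappa_i\in(i\pi,(i+1)\pi)$ for each $i\ge0$. The functions $S(\kappa_ix/\ell)$ are orthogonal eigenfunctions of $-\partial_x^2+2/x^2$, with eigenvalues $(\kappa_i/\ell)^2$ and zero derivative at $\ell$. The min--max principle on their span for $i\le j$ gives $m_j\ell\le\kappa_j$. This proves (\ref{gap}).

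The inequalities on $\Gamma$ and $Q$ are strict. Thus (\ref{gap}) and $\Theta_0>0$ persist for all nearby potentials and vacua.

\section{Stability analysis: nonlinear evolution}

A \emph{ray} is a characteristic continued by reflection at the branes. By (\ref{char}) it carries $(\beta,\lambda_-)$ when moving right, towards brane 2, and $(\alpha,\lambda_+)$ when moving left. Constants below depend only on the model unless a subscript says otherwise.

\subsection{Model 1}

\begin{theorem}
Suppose $\Theta_0\ne0$. For every large integer $N$, Model 1 has admissible expanding data with $\|u\|_\infty\le C/N$, and with $\|u\|_{L^2}$ and $\chi_1$ as small as we please, whose solution ceases to be regular at a time $\eta_*\le2N\ell$. The energy density $\rho$ is unbounded as $\eta\to\eta_*$, and the elapsed proper time on the branes is finite.
\end{theorem}

\noindent{\sf A ray in the vacuum.} Freeze $\alpha$, $T$ and $W$ at their vacuum values, so that $\Omega=-\bar W$, but let $\beta$ be arbitrary. Then $\delta=(\bar\theta-\beta)/2$, and (\ref{char}) gives
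\[
2\cos\bar\theta\;\delta'=\sin\delta\left[5\bar W\cos(\bar\theta-\delta)-v\sin(\bar\theta-\delta)\right].
\]
Equivalently, $2(\cot\delta)'=-(5\bar W-v\bar T')\cot\delta-5\bar W\bar T'-v$. Define
\begin{equation}
\Upsilon=\frac{e^{5f/2}}{\sqrt V}\left(\cot\frac{\bar\theta-\beta}2+\tan\bar\theta\right).
\end{equation}
Using $\bar T''=(1+\bar T'^2)(4\bar W\bar T'+v)$, we find that $\Upsilon-\Theta(\sigma)$ is constant along the leg. On a left--moving leg the same holds with $\alpha$ in place of $\beta$.

With $\chi_i=0$ and $s=\sin\bar\theta$, the reflection law (\ref{refl}) is $\sin\frac{\alpha+\beta}2=\sin\bar\theta\cos\frac{\alpha-\beta}2$. This can be written as
\[
\cot\frac{\bar\theta-\alpha}2+\cot\frac{\bar\theta-\beta}2=-2\tan\bar\theta ,
\]
which says $\Upsilon\to-\Upsilon$. A round trip from brane 1 therefore acts as
\begin{equation}
\Upsilon\ \to\ \Upsilon+\Theta_0\ \to\ -\Upsilon-\Theta_0\ \to\ -\Upsilon-2\Theta_0\ \to\ \Upsilon+2\Theta_0. \label{trip}
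\end{equation}

Start a ray to the right from an interior point $\sigma_*$ with $\Upsilon=\Theta(\sigma_*)-2N\Theta_0$. Its initial angle $\beta_*$ differs from $\bar\theta$ by $O(1/N)$. At its $N$th arrival at brane 1, before $\eta=2N\ell$, it has $\Upsilon=0$. This means
\begin{equation}
\cos\alpha=-\cos\bar\theta<0. \label{bad}
\end{equation}
We now show that an exact solution follows this ray.

\medskip\noindent{\sf The data.} Take $\alpha=\bar\theta$, and let $\beta-\bar\theta$ be a smooth bump of width $h$ whose extreme value gives $\beta=\beta_*$ at $\sigma_*$. Complete the data as in Section II B. By (\ref{data}), $\chi_1=O(\sqrt h)$. Choose $x$ on the initial slice to be the stationary coordinate near each brane, with $dT/dx\to\bar n$ uniformly as $h\to0$. We keep $N$ fixed and let $h\to0$.

\medskip\noindent{\sf Bounds on a regular solution.} Call a ray \emph{marked} if it starts to the right from the support of the bump. Up to $\eta=2N\ell$, marked rays cross a given ray, or a given line $x=\mathrm{const}$, during a total time $O(Nh)$. Let $\mathcal E(\eta)$ be the largest deviation from the vacuum, up to time $\eta$, of $T$, $W$, $\chi_i$ and the pairs carried by unmarked rays. Then $\mathcal E(0)\to0$ as $h\to0$.

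Suppose that $T,W,\chi_i$ lie within a small fixed distance of the vacuum, and that $|\ln\lambda_\pm|\le R$. By (\ref{allowed}), all the nonlinearities in (\ref{char}), (\ref{refl}) and (\ref{bc}) are then bounded and Lipschitz. Integrate along unmarked rays, which reflect at most $2N+1$ times, and along lines $x=\mathrm{const}$. This gives
\[
\mathcal E(\eta)\le C_{N,R}\Big(\mathcal E(0)+h+\int_0^\eta\mathcal E\,d\eta\Big).
\]
By Gronwall's inequality, $\mathcal E\to0$ uniformly as $h\to0$.

Along any ray, marked or not, the logarithm of the carried $\lambda$ jumps by a bounded amount at each reflection. Between reflections its derivative is bounded by a constant times the other $\lambda$. That factor is close to $e^{-f}$ except during a time $O(Nh)$. Hence $|\ln\lambda_\pm|\le C_0N$ for small $h$, with $C_0$ independent of $R$. Take $R=C_0N+1$. Both assumptions are then strictly improved. By continuity they hold, for small $h$, as long as the solution is regular and $\eta\le2N\ell$.

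\medskip\noindent{\sf Conclusion.} Suppose the solution stayed regular up to $2N\ell$ for a sequence $h\to0$. Along the central marked ray, the coefficients in the equation for its angle are bounded and converge in $L^1$ to their vacuum values. The parameters $s$ and $\chi_i$ in the reflection law converge too. The angle therefore converges to that of the vacuum ray above. By (\ref{allowed}) its limit at brane 1 has $\cos\alpha\ge0$, which contradicts (\ref{bad}).

So for all small $h$, regularity ends at some $\eta_*\le2N\ell$. The unknowns stay in a compact set, so the only possible cause is $\inf(\cos\alpha+\cos\beta)\to0$. By (\ref{rho}), $\rho$ is unbounded. The proper time is finite because $\lambda_\pm$ are bounded. \hfill$\square$

\subsection{Model 2}

\begin{theorem}
Suppose that $m_j\ell\notin\pi\mathbb Z$ for every $j$. For each $\epsilon>0$ there is $\epsilon'>0$ with the following property. Admissible expanding data for Model 2 with $\|u\|_\infty\le\epsilon'$ have a smooth regular solution for all $t\ge0$, with $\|u(t)\|_\infty\le\epsilon$ and $\|u(t)\|_\infty\to0$. The inter--brane distance and the scale factors $r_i$ of the branes satisfy
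\begin{equation}
\int_{T_1}^{T_2}\sinh\psi\,dT=\sigma_0+O(1/t),\qquad \ln\frac{r_1}{r_2}=f(\sigma_0)+O(1/t),\qquad r_i=t^{2/3+o(1)}. \label{rates}
\end{equation}
\end{theorem}

We use comoving coordinates with $n(T_1)=\bar n(T_1)$. The boundary conditions are
\begin{equation}
\chi(T_i)=\chi_i,\qquad W\cosh\chi_i=\omega_i,\qquad D\chi_i=B\cosh\chi_i/W. \label{pin}
\end{equation}
Put $p=\varphi+\chi$ and $q=\varphi-\chi$. Let $F$ be the sum of the right sides of (\ref{e1}) and (\ref{e2}), minus $\bar\psi_T$. Then
\begin{equation}
(\partial_T+D)p=F(T,p,q,\zeta),\qquad(\partial_T-D)q=F(T,q,p,\zeta),\qquad F(T,0,0,0)=0. \label{pq}
\end{equation}

The functions $W$ and $n$ are found by integrating from $T_1$. They are Lipschitz functions of $u$ in the supremum norm, and $n_T$ is bounded. Iteration along characteristics therefore gives local solutions, and (\ref{prop}) and (\ref{pin}) preserve the constraints.

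Now apply $D^j$ to (\ref{pq}), using $[\partial_T,D]=-(n_T/n)D$, (\ref{e3}) and (\ref{e4}). The resulting transport equations are linear in $D^jp$ and $D^jq$, with coefficients and sources of lower order. On the branes $D^jp-D^jq$ is of lower order. By induction, the solution stays smooth as long as $\|u\|_\infty\le\epsilon_0$, a small constant fixed by the vacuum.

It remains to control $\|u\|_\infty$. In the four lemmas below we assume $\|u\|_\infty\le\epsilon\le\epsilon_0$.

\medskip\noindent{\sf The Friedmann constraint.} Set
\[
\mu=e^{-4f}\bar W_T,\qquad\mu_i=(e^{-4f}\bar W)(T_i),\qquad z=e^f/\bar W .
\]
Let $X=(\chi,\chi_1,\chi_2)$, and identify any $H^1$ function with the triple formed by it and its end values. Define
\[
(\varphi,\tilde\varphi)=\int\mu\varphi\tilde\varphi\,dT,\qquad \langle X,Y\rangle=\int\mu XY\,dT+\mu_2X_2Y_2-\mu_1X_1Y_1 .
\]
Let $\|u\|$ be the norm of $(\varphi,X)$ in $\mathcal H=L^2\times L^2\times\mathbb R^2$. Integration by parts gives $\langle z,z\rangle=-M_P^2$. We define the four--dimensional Hubble rate by
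\[
H=-\langle X,z\rangle/M_P^2 .
\]

\begin{lemma}
The quantities $\|u\|$, $|\chi_1|$ and $|H|$ are comparable, and $H$ has the sign of $\chi_1$. Moreover $\zeta=O(H^2)$ and
\begin{equation}
(\varphi,\varphi)+\langle X,X\rangle=O(\epsilon H^2). \label{fried}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} We have $\zeta(T_i)=\omega_i(\mathrm{sech}\,\chi_i-1)$. Equation (\ref{zeta}) gives $\zeta=O(\|u\|^2)$ and then
\[
(e^{-4f}\zeta)_T=\tfrac12\mu(\varphi^2+\chi^2)+O\big(\epsilon|u|^2+\epsilon\|u\|^2\big).
\]
Integrating gives (\ref{fried}) with $\|u\|$ in place of $H$. Its only negative term is $-\mu_1\chi_1^2$, so $|\chi_1|$ is comparable to $\|u\|$.

Let $\langle\,,\rangle_+$ omit the $\mu_1$ term. Since $\langle z,z\rangle<0$, we have $\langle z,z\rangle_+=\vartheta^2\mu_1z_1^2$ with $\vartheta<1$. The Cauchy--Schwarz inequality gives
\[
|M_P^2H-\mu_1z_1\chi_1|=|\langle X,z\rangle_+|\le(\vartheta+O(\epsilon))\,\mu_1z_1|\chi_1| ,
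\]
which proves the remaining claims. \hfill$\square$

\medskip\noindent{\sf Decay of the Hubble rate.} Let $I(t)$ be the sum of $p^2+q^2$ over the two branes.

\begin{lemma}
If $H(t_0)\ne0$, then
\begin{equation}
\frac1{H(t)}-\frac1{H(t_0)}=\Big(\frac32+O(\epsilon)\Big)(t-t_0)+O(1). \label{decay}
\end{equation}
Also $\int_{t_0}^tI\,dt\le C(1+t-t_0)\sup H^2$.
\end{lemma}

\noindent\emph{Proof.} Put $\nu=n/\bar n$, $\gamma=\mu\bar nz$ and $c=\bar W\cosh\bar\psi$, so that $\gamma c=\mu$. Write $O_j$ for a term bounded pointwise by $C(|u|^j+|H|^j)$. The vacuum equations give
\[
z_T/z=\bar W\sinh\bar\psi-\bar W_T/\bar W,\qquad \gamma_T/\gamma=4\bar W\sinh\bar\psi-\bar W_T/\bar W+v\cosh2\bar\psi .
\]
The $W$ derivative of the right side of (\ref{e2}) is $-B\cosh\chi/W^2$, which vanishes in the vacuum. Expanding (\ref{e1}), (\ref{e2}), (\ref{pin}) and (\ref{e4}) therefore yields
\begin{equation}
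\begin{aligned}
D\varphi&=-z(\chi/z)_T+O_2,\\
D\chi&=-(\gamma\varphi)_T/\gamma-2c(\varphi^2+\chi^2)-v\sinh2\bar\psi\,\varphi^2+O_3,\\
D\chi_i&=(\bar W_T/\bar W)\varphi-2c\chi_i^2+O_3,\\
\nu_T/\nu&=(3c+v\sinh2\bar\psi)\varphi+O_2 .
\end{aligned}\label{exp}
\end{equation}
In particular $\nu-1=O(|H|)$ in $H^1$.

Insert (\ref{exp}) in $-M_P^2\dot H=\langle\dot X,z\rangle$ and integrate $-\nu(\gamma\varphi)_T$ by parts. Its boundary values cancel the linear terms from $\dot\chi_i$. The terms containing $v$ cancel as well. With $\mathcal R=O(\epsilon(H^2+I))$ and (\ref{fried}), we are left with
\begin{equation}
-M_P^2\dot H=(\varphi,\varphi)-2\langle X,X\rangle+\mathcal R=3(\varphi,\varphi)+\mathcal R. \label{hdot}
\end{equation}

Next we need a virial identity. Define
\[
\mathcal LY=\bar nz\,(Y/z)_T,\qquad \mathcal L^*\varphi=\Big(-\frac{(\gamma\varphi)_T}{\mu z},\ \frac{\gamma\varphi}{\mu_1z}\Big|_{T_1},\ \frac{\gamma\varphi}{\mu_2z}\Big|_{T_2}\Big).
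\]
Then $\langle\mathcal L^*\varphi,Y\rangle=(\varphi,\mathcal LY)$ for $Y\in H^1$, and (\ref{exp}) gives
\begin{equation}
\dot\varphi=-\mathcal L(\nu X)+O_2,\qquad \dot X=\nu\mathcal L^*\varphi+O_2. \label{lin}
\end{equation}

Let $\Xi$ solve $\mathcal L\Xi=-\varphi$ with $\langle\Xi,z\rangle=0$. This inverse of $\mathcal L$ maps $L^1$ to $L^\infty$. So $\Xi=O(|H|)$ uniformly, and $\dot\Xi=X-Hz+O(H^2)$ in $L^2\times\mathbb R^2$. Also $\langle\Xi,\dot X\rangle=(\varphi,\mathcal L(\nu\Xi))+\mathcal R=-(\varphi,\varphi)+\mathcal R$. Using (\ref{fried}),
\[
\frac d{dt}\langle\Xi,X\rangle=M_P^2H^2-2(\varphi,\varphi)+\mathcal R .
\]
By (\ref{hdot}), $\tilde H=H-3\langle\Xi,X\rangle/2M_P^2$ obeys $d\tilde H/dt=-\frac32H^2+\mathcal R$.

To remove $I$ from the error, note that (\ref{pq}) gives $\partial_t(p^2-q^2)+\partial_T[n(p^2+q^2)]=O_2$. Multiply by $2T-T_1-T_2$ and integrate. This produces a function $Z=O(H^2)$ with
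\[
I\le-\dot Z+CH^2,
\]
which proves the second claim. For a suitable constant $C_1$, the functions $H_\pm=\tilde H\pm C_1\epsilon Z$ satisfy
\[
\dot H_+\le-(\tfrac32-C\epsilon)H^2,\qquad \dot H_-\ge-(\tfrac32+C\epsilon)H^2 .
\]
Since $H_\pm=H+O(H^2)$, $H$ cannot vanish. Integrating the inequalities for $1/H_\pm$ gives (\ref{decay}). \hfill$\square$

\medskip\noindent{\sf Averages along a ray.} The rate $1/t$ is not integrable, and $\|u\|$ does not control $\|u\|_\infty$. Lemma 2 therefore does not exclude caustics. For that we follow single rays.

Let $H>0$. Follow a ray that leaves brane 1 at $t_0$ for $N$ round trips, and assume $\|u\|_\infty\le\epsilon_0$ until $t_0+2\ell(N+1)$. Put $H_0=H(t_0)$. By Lemma 2, $H=H_0+O_N(H_0^2)$ on this interval. The ray stays within a time $O_N(H_0)$ of the vacuum ray. In the next two lemmas, $o(1)$ denotes a quantity that tends to zero when first $H_0\to0$ and then $N\to\infty$, uniformly over solutions and rays.

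\begin{lemma}
(a) Let $\Lambda$ be a bounded linear functional on $\mathcal H$, and let $t_l=t_0+s+2\ell l+O_N(H_0)$ with $0\le s\le3\ell$. Then the mean of $\Lambda u(t_l)$ over $0\le l<N$ is $H_0[\Lambda(0,z)+o(1)]$.

(b) Let $w\in C^1[T_1,T_2]$. The mean of $\int_{T_1}^{T_2} wq\,dT$ over the right--moving legs is $-H_0[\int wz\,dT+o(1)]$. The mean of $\int_{T_1}^{T_2} wp\,dT$ over the left--moving legs is $H_0[\int wz\,dT+o(1)]$.

Both statements are uniform in $s$ and on compact sets of $\Lambda$ and $w$.
\end{lemma}

\noindent\emph{Proof.} Consider $\mathcal L\mathcal L^*\varphi=m^2\varphi$, where the triple $\mathcal L^*\varphi$ is required to come from an $H^1$ function. The substitution $K=\bar W\gamma\varphi$ turns this into (\ref{sl}). Its eigenfunctions $\varphi_j$ are thus complete in $L^2$, and $m_j>0$. Put $X_j=\mathcal L^*\varphi_j/m_j$. Then $\mathcal LX_j=m_j\varphi_j$ and $\langle X_j,z\rangle=0$. As the inverse of $\mathcal L$ is bounded, $z$ and the $X_j$ span a dense subspace of $L^2\times\mathbb R^2$.

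Since $\|u\|\le CH$, it suffices to prove (a) for the functionals $H$ and $a_j=(\varphi,\varphi_j)+i\langle X,X_j\rangle$. For $H$ it is clear. By (\ref{lin}), $\dot a_j=im_ja_j+O_j(H^2+I)$. Lemma 2 then gives
\[
\Big|\frac1N\sum_la_j(t_l)\Big|\le\frac{C_jH_0}{N|\sin m_j\ell|}+O_{j,N}(H_0^2).
\]
The non--resonance hypothesis now proves (a).

For (b), the exterior derivative of $wq\,(dT+n\,dt)$ is $O(|u|+H^2)$ by (\ref{pq}). On a right--moving leg this form equals $2wq\,dT$. On the curve $t=t_0+2\ell l+s+x(T)$ it equals $(1+\nu)wq\,dT$. Fix a small $\Delta$ and let $0\le s\le\Delta$. For small $H_0$, the region between the $l$th leg and this curve has area $O(\Delta)$, and it meets the branes for a time $O(\Delta)$. By Stokes' theorem, the Cauchy--Schwarz inequality and the bound on $\int I\,dt$, the two integrals of $wq\,dT$ differ by $O(\sqrt\Delta\,H_0)$.

Now average over $s\in[0,\Delta]$. The result is $\int_0^{\ell+\Delta}\Lambda_{t}\,u(t_0+2\ell l+t)\,dt$, where
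\[
\Lambda_tu=\frac1\Delta\int_{0\le t-x(T)\le\Delta}wq\,dT
\]
is a continuous family of bounded functionals. Apply (a), noting that $q=-z$ for $(0,z)$, and let $\Delta\to0$. The left--moving legs are treated in the same way with $wp\,(dT-n\,dt)$. \hfill$\square$

\medskip
Let $\Phi(T,p)$ be the first integral of $dp/dT=F(T,p,0,0)$ with $\Phi(T_1,p)=p$. It is defined for small $p$, with $\Phi(T,0)=0$ and $\Phi_p>0$. Assign to a ray the value $y=\Phi(T,p)$ on right--moving legs and $y=\Phi(T,q)$ on left--moving legs. The supremum of $|y|$ over all rays is comparable to $\|u\|_\infty$.

\begin{lemma}
The value $y$ varies by $O(H)$ during a round trip. After $N$ round trips starting from $y_0$,
\begin{equation}
y=y_0+NH_0\,[\mathcal A(y_0)+o(1)],\qquad
\mathcal A=-6\int_{T_1}^{T_2}\Phi_p\,e^f\sinh\frac p2\,\cosh\Big(\bar\psi+\frac p2\Big)\,dT, \label{drift}
\end{equation}
where $p(T)$ is defined by $\Phi(T,p)=y_0$. In particular $y_0\mathcal A(y_0)<0$ for $y_0\ne0$.
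\end{lemma}

\noindent\emph{Proof.} On a right--moving leg, (\ref{e3}) gives $d\zeta/dT=\bar W_T(\cosh q-1)+O(\zeta)$. Since $\zeta=O(H^2)$, we get $\int q^2dT=O(H^2)$. By (\ref{pq}),
\[
dy/dT=\Phi_pF_q\,q+O(q^2+H^2),
\]
with $F_q$ evaluated at $(T,p,0,0)$. On a left--moving leg the same holds with $p$ and $q$ exchanged.

At brane 2 we have $q=p-2\chi_2$, so $y$ jumps by $-2\Phi_p\chi_2+O(H^2)$. At brane 1 it jumps by $2\Phi_p\chi_1+O(H^2)$. This proves the first claim.

We may therefore evaluate all coefficients at $y=y_0$, with total error $O_N(H_0^2)$. Lemma 3 gives the first formula in (\ref{drift}) with
\[
\mathcal A=-2\int\Phi_pF_q\,z\,dT-2\big[\Phi_pz\big]_{T_1}^{T_2}=2\int\Phi_p\,z\,(F_p-F_q-z_T/z)\,dT .
\]
Here we used $d\Phi_p/dT=-F_p\Phi_p$ along the curve $\Phi=y_0$.

At $\zeta=0$,
\[
F=\frac{\bar W_T}{\bar W}\sinh(\varphi-\chi)+\bar W(\sinh\chi\sinh\psi-4\cosh\chi\cosh\psi)-v\sinh\psi\cosh\psi-\bar\psi_T .
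\]
We have $F_p-F_q=\partial F/\partial\chi$. At $q=0$ we also have $\chi=p/2$ and $\bar\psi=\psi-\chi$. Hence $F_p-F_q-z_T/z=-3\bar W\sinh\chi\cosh\psi$, which gives (\ref{drift}). \hfill$\square$

\medskip\noindent{\sf Proof of Theorem 2.} Choose $y_*$ so small that $|y|\le4y_*$ on all rays implies $\|u\|_\infty\le\min(\epsilon,\epsilon_0)$. Let $0<y'\le y_*$. By Lemma 4 there are $N$, $H_*$ and $c'>0$ such that, whenever $|y|\le4y_*$ on all rays and $H\le H_*$:

(i) $y$ varies by less than $y'$ during any $N+2$ round trips;

(ii) a block of $N$ round trips that starts with $|y|\ge y'$ lowers $|y|$ by at least $c'NH_0$.

First take $y'=y_*$. Choose $\epsilon'$ so small that $|y|\le y_*$ initially and, by Lemmas 1 and 2, $H\le H_*$ for as long as $|y|\le4y_*$. Every ray first leaves brane 1 with $|y|\le2y_*$. By (i) and (ii), the same bound holds at the start of each later block. Statement (i) covers the times inside blocks and any final stretch too short for Lemma 4. Hence $|y|\le3y_*$. By continuity this bound is never lost, and the solution is global.

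Now take any smaller $y'$. By (\ref{decay}), eventually $H\le H_*$, and the sum of $NH_0$ over successive blocks diverges, uniformly in the ray. So all rays eventually have $|y|\le3y'$. Thus $\|u\|_\infty\to0$, and (\ref{decay}) improves to $tH\to2/3$.

The distance and $\ln(r_1/r_2)=\int W\cosh\chi\sinh\psi\,dT$ differ from their vacuum values by $O(\|u\|)=O(1/t)$. Finally, $\partial_t\ln r_1=\chi_1/z_1+O(H\|u\|_\infty)$. By Lemma 3(a), its mean over long late blocks is $H(1+o(1))$. This gives $r_i=t^{2/3+o(1)}$. \hfill$\square$

\subsection{Comparison between the two models}

By Section III, both theorems apply to the solution (\ref{exact}), for every value of the hierarchy.

$\bullet$ The difference lies in the reflection law. In Model 2 reflection leaves the carried angle unchanged, so the return leg undoes the nonlinear distortion of the outward leg. In Model 1 reflection reverses $\Upsilon$, and the two distortions add.

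$\bullet$ The number $\Theta_0$ does not involve the stiffness. Only the pulse width $h$ in Theorem 1 depends on it. No finite stiffness therefore gives the stability of the pinned model in this norm.

$\bullet$ In Model 1, $T$, $W$ and $\chi_i$ stay close to the vacuum until the singularity forms. The instability is not a runaway of the modulus, and an inter--brane potential cannot detect it.

$\bullet$ Expansion is necessary in Theorem 2. By Lemma 1, $\chi_1=0$ gives the vacuum. If $\chi_1<0$, (\ref{decay}) shows that $\|u\|_\infty$ cannot stay below $\epsilon_0$.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
{\bf Feature} & {\bf Model 1} & {\bf Model 2}\\ \hline
Tachyon on the branes & tensions $\tau_i(T)$ & $T=T_i$\\ \hline
Linear stability & for large stiffness & always\\ \hline
Round trip in the vacuum & $\Upsilon\to\Upsilon+2\Theta_0$ & identity\\ \hline
Hypothesis & $\Theta_0\neq0$ & $m_j\ell\notin\pi\mathbb Z$\\ \hline
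Small expanding data & some become singular & all decay\\ \hline
\end{tabular}

\medskip
Table 1: The two models compared.
\end{center}

\section{Remarks and conclusion}

With bulk tachyon matter, a positive mass spectrum does not make a two--brane vacuum stable. When $\Theta_0\ne0$, field--dependent tensions let arbitrarily weak pulses steepen into caustics. With the tachyon pinned, the solution (\ref{exact}) is ghost--free, produces any desired hierarchy, and attracts all nearby expanding solutions in our class. No dependence of a parameter on the modulus has to be postulated. The price, compared with \cite{dks}, is a negative bulk cosmological constant, which (\ref{vac}) shows to be unavoidable without a ghost.

The results have definite limits. Theorem 2 does not cover perturbations that vary along the branes, gravitational waves or brane matter, and the size of its neighbourhood depends on the vacuum. The data of Theorem 1 are small in the norm used in Theorem 2, but not in norms with one more derivative. The singularity is a property of the Born--Infeld action, and higher--derivative corrections may change what happens near it.

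Three cases remain open: Model 1 with $\Theta_0=0$, Model 2 with a resonant mass, and a model with only one pinned brane. In the last case two round trips act as the identity on $\Upsilon$. This suggests that pinning one brane is enough, but we have not proved it.

\end{document}
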